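# Funnel templates of the Rössler system are subtemplates of one three-strip template

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two families of templates have been found for the Rössler system. Rosalie's template $T_{\mathcal C}$ has three strips, with torsions $0,-1,0$, and accounts for eight attractors of one bifurcation diagram. The funnel templates $F_n$ have $n$ strips, with torsions $0,-1,\dots,-(n-1)$. We prove that every $F_n$ is a subtemplate of $T_{\mathcal C}$, up to the standard template moves, and that together they exhaust $T_{\mathcal C}$ apart from one boundary orbit. Among the templates obtained by folding a ribbon and having an untwisted strip, $T_{\mathcal C}$ contains itself, the funnels, and no other. On all these templates, braid indices are given by linking numbers with a single period-one orbit. We also show that the funnels carry all Lorenz links without boundary orbits, although no single funnel does.

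*Keywords*: Rössler system, funnel attractor, template, subtemplate, braid index

## 1 Introduction

The Rössler system [1] is the usual first example of chaos produced by stretching and folding. Its attractors are described by templates, which are branched surfaces carrying the periodic orbits with their knots and links [2, 3]. Different parameters give different templates. The goal of this paper is to show that the two main families of Rössler templates are a single object.

Letellier *et al.* [4] follow one line in parameter space and find funnel attractors, whose templates have more and more strips and larger and larger torsions (see also [5]). Rosalie [6] follows another line, computes the templates of eight attractors, and places them in one three-strip template $T_{\mathcal C}$. Igra [7] obtains the knots of the horseshoe template in the flow itself under a heteroclinic hypothesis. De Paiva & Liu [8] take the horseshoe as the Rössler template, find minimal braids for its links, and construct Lorenz links that it does not carry. De Paiva & He [9] compare the horseshoe with the nonnegative Lorenz-like two-strip templates. Finally, Ghrist [10] shows that a template with crossings of both signs can carry every link. A common template is therefore informative only if we also know what it excludes.

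We extend the result of [6] from one bifurcation diagram to all funnels, and we prove that the extension is exact.

- Every funnel template is a subtemplate of $T_{\mathcal C}$. Every orbit of $T_{\mathcal C}$, except one boundary orbit, comes from a funnel (Theorem 1).
- We determine all folded templates with an untwisted strip that lie in $T_{\mathcal C}$ (Theorem 2).
- We give minimal braids for the links of all these templates (Theorem 3), and we compare them with Lorenz links (Theorem 4).

The main tool is the exchange of a curl for a full twist. Birman & Williams [2], Sullivan [11] and Birman & Kofman [12] use it on Lorenz and Lorenz-like templates. The new step is an identity (Lemma 2) showing that the spiral produced by this exchange, followed by one fold, is a funnel.

Section 2 recalls the two families, and Section 3 fixes conventions. Section 4 treats the subtemplates of $T_{\mathcal C}$. Section 5 gives a braid axis common to all of them.

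## 2 Bifurcation diagrams

The system is
$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).$$
The diagram of [6] lies on the line $(a,b,c)=(0.2+0.09\alpha,\ 0.2-0.06\alpha,\ 5.7-1.18\alpha)$. Its attractors are named $\mathcal A,\mathcal B,\mathcal C,\mathcal D,\mathcal E_1,\mathcal E_2,\mathcal F,\mathcal G$. The diagram of [4] has $b=2$, $c=4$ and $a$ increasing. With the standard insertion convention [13], the linking matrices of $T_{\mathcal C}$ and of the four-strip funnel are
$$M(T_{\mathcal C})=\begin{bmatrix}0&-1&-1\\-1&-1&-1\\-1&-1&0\end{bmatrix},\qquad
M(F_4)=\begin{bmatrix}0&-1&-1&-1\\-1&-1&-2&-2\\-1&-2&-2&-3\\-1&-2&-3&-3\end{bmatrix}.$$
The funnel $F_n$ has strips $0,\dots,n-1$ and
$$M_{ii}=-i,\qquad M_{ij}=-\min(i,j)-1\quad(i\ne j).\tag{1}$$
In cross-section, $T_{\mathcal C}$ is a ribbon folded into an S, and $F_n$ is a ribbon rolled into a spiral with strip $0$ outermost.

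The evidence that these templates describe the flow is numerical [4, 6], and we add nothing to it. Our theorems concern the templates themselves.

## 3 Topological characterization

### 3.1 Mixers and linking matrices

The flow runs down the page, and diagrams are closed like braids. As in [3], we build templates from elementary pieces:

1. the crossing $\sigma_i$, where the strip in position $i$ passes in front of its right neighbour;
2. the half twist $\theta$, where the left edge of a strip passes in front;
3. the splitting chart, which divides a strip into adjacent strips;
4. the joining chart, which stacks adjacent strips on a branch line, **with the left one in front**.

All crossings produced by these pieces are negative in the convention of [6]. We count them as positive numbers, and restore the sign in linking numbers and in $M$.

A *mechanism* is a diagram with one incoming and one outgoing strip. We use the same letter for a mechanism and for the template obtained by closing it. We write $I$ for the trivial strip and $PQ$ for $P$ followed by $Q$, which is the concatenation of [14]. The mechanism $P\vee Q$ splits the strip in two, applies $P$ on the left and $Q$ on the right, and joins the results.

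Turning every cross-section by $\pi$ is an isotopy, written $P\mapsto P^*$. It exchanges left with right and front with back, so it preserves our conventions.

A *mixer* is one splitting chart, followed by a braid of twisted strips and one joining chart. Let $N_{ii}$ count the half twists of strip $i$, and $N_{ij}$ the crossings of strips $i$ and $j$. Standard insertion puts the left strip at the back, and converting to it costs one crossing for each pair of strips. Hence $M_{ii}=-N_{ii}$, and $M_{ij}=-N_{ij}-1$ for $i\neq j$. Two strands in strip $i$ cross $N_{ii}$ times. Two strands in strips $i\ne j$ cross $N_{ij}$ or $N_{ij}+1$ times, since the joining chart may exchange them.

The horseshoe, Rosalie's template and the funnels are
$$H=I\vee\theta,\qquad T_{\mathcal C}=I\vee\theta\vee I=H\vee I,\qquad F_1=I,\quad F_{n+1}=I\vee(F_n\theta).\tag{2}$$
The last formula rolls up the ribbon: the part already rolled is turned over and placed behind one more strip. By induction, $F_n$ has $N_{ij}=\min(i,j)$, which is (1), and its strips are stacked from front to back in the order
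$$0,\,2,\,4,\,\dots,\,5,\,3,\,1.\tag{3}$$
The first $n$ strips of $F_{n+1}$ form $F_n$, and $F_2=H$.

### 3.2 Periodic orbits

The periodic orbits of a mixer correspond to the primitive cyclic words in its strips. We write $\mathtt0,\mathtt1,\mathtt2$ for the strips of $T_{\mathcal C}$. Its boundary orbits $\mathtt0$ and $\mathtt2$ cross no other orbit.

A neighbourhood of an orbit in the template is a *ribbon*. The *twist* of the orbit is
$$\tau=2\,(\text{number of self-crossings})+(\text{number of half twists traversed}).\tag{4}$$
This is minus the linking number of the orbit with the boundary of its ribbon, so it is invariant under isotopy of the ribbon [3]. The period-one orbit of strip $j$ has $\tau=N_{jj}$.

We write $P\preceq Q$ if every finite set of orbits of $P$, with its ribbons, is isotopic to such a set in $Q$.

## 4 Subtemplates

### 4.1 Algebraic relations between mixers

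We use isotopy and the standard slide and split moves of templates [3], in the following form.

**(R1)** Splitting and joining are associative, and the charts slide along their strip through crossings and half twists. A half twist that slides through a chart becomes a half twist of the whole row of strips. Each strip then receives one $\theta$, and the row receives the braid $\sigma_1$ (two strips) or $\sigma_2\sigma_1\sigma_2$ (three strips).

**(R2)** Suppose that $a$ is joined in front of $b$ and the result is split in two. We may instead split first into $a',a'',b',b''$, pass $a''$ in front of $b'$, and join $a'$ with $b'$ and $a''$ with $b''$. The same holds with more strips or more parts, empty parts being omitted.

**(R3)** A curl in a strip, whose one crossing is a $\sigma_i$, may be replaced by $\theta^2$.

These moves preserve the periodic orbits, their link types and their ribbons. We write $\simeq$ for the equivalence generated by them and by isotopy.

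A *subtemplate* is a subset that is itself a template for the restricted semiflow [3]. We say that $P$ is a subtemplate of $Q$ when $P$ is equivalent to such a subset of $Q$. This implies $P\preceq Q$.

Our first relation unrolls a repeated passage through an untwisted strip. Define a diagram $U_K$ as follows.

- Its incoming strips are $y,x_1,\dots,x_K$, from left to right.
- The strip $y$ is split into $y_0,\dots,y_K$.
- Each $x_k$ moves to the left behind $y_K,\dots,y_k$ and is joined behind $y_{k-1}$.
- The outgoing strips are $z_0,\dots,z_K$, where $z_k$ contains $y_k$.

Connect $z_k$ to $x_k$ for $1\le k\le K$ by closing arcs on the right. We obtain a mechanism from $y$ to $z_0$. A path that enters $y_k$ runs through $x_k,\dots,x_1$ and then leaves.

**Lemma 1.** *This mechanism is equivalent to the mixer $W_K$ defined by*
$$W_0=I,\qquad W_{K+1}=I\vee(W_K\theta^2).$$
*The paths that enter $y_k$ use strip $k$ of $W_K$.*

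*Proof.* Let $K\ge1$, and suppose more generally that a mechanism $P$ is inserted on $y_K$ just after the splitting chart. First let $x_1,\dots,x_{K-1}$ reach their places. The three rightmost strips are then $y_{K-1},y_K,x_K$.

One crossing remains, in which $y_K$ passes in front of $x_K$. The closing arc then leads $y_K$ into $x_K$, so this is a curl. By (R3), we may delete the arc, give $y_K$ a full twist, and join it behind $y_{K-1}$.

The strips $x_1,\dots,x_{K-1}$ pass behind both $y_{K-1}$ and $y_K$. By (R1), the full twist and the new joining chart slide up past them. We now have $U_{K-1}$, with $I\vee(P\theta^2)$ inserted on $y_{K-1}$. Starting from $P=I$ and repeating $K$ times gives $W_K$. ∎

The mixer $W_K$ has $N_{kk'}=2\min(k,k')$. Following it by one fold supplies the odd torsions.

**Lemma 2.** *We have $W_KH\simeq F_{2K+2}$. Strip $k$ of $W_K$ followed by strip $e\in\{0,1\}$ of $H$ becomes strip $2k+e$.*

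*Proof.* We show that, for every mechanism $P$,
$$(I\vee P\theta^2)\,H\ \simeq\ I\vee\big((I\vee PH\theta)\,\theta\big).\tag{5}$$

On the left side, call $a$ the trivial strip and $p$ the strip leaving $P$. Use (R2) and (R1) to move the splitting chart of $H$ up, until it lies just below $P$. We then have four strips $a_0,a_1,p_0,p_1$, where the index is the strip of $H$ that each will enter.

The full twist of $p$ gives $\sigma_3^2$. The move (R2) gives $\sigma_2$ and the order $a_0,p_0,a_1,p_1$. The half twist of $H$ acts on the last two strips and gives $\sigma_3$. The braid is therefore $\sigma_3^2\sigma_2\sigma_3$, and $a_0,a_1,p_0,p_1$ receive $0,1,2,3$ half twists.

On the right side, the same four strips appear after $P$ and the splitting chart of $H$. Use (R1) to move all joining charts to the bottom. The mechanism $H$ twists $p_1$ once. The next $\theta$ acts on the last two strips and gives $\sigma_3$. The final $\theta$ acts on the last three and gives $\sigma_3\sigma_2\sigma_3$. The braid is again $\sigma_3^2\sigma_2\sigma_3$, with half twists $0,1,2,3$. Both sides end by joining the four strips, so (5) holds.

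Now $W_0H=F_2$. If $W_KH\simeq F_{2K+2}$, then (5) with $P=W_K$ and two uses of (2) give $W_{K+1}H\simeq F_{2K+4}$. The left-to-right order of the strips is preserved, which gives the numbering. ∎

### 4.2 Funnels

Define the substitution
$$\varphi(2k)=\mathtt2^k\mathtt0,\qquad \varphi(2k+1)=\mathtt2^k\mathtt1,$$
where powers denote repeated letters. The funnel symbols $0,1,2,3,4,\dots$ become $\mathtt0,\mathtt1,\mathtt{20},\mathtt{21},\mathtt{220},\dots$

**Theorem 1.** *For every $n$, the funnel $F_n$ is a subtemplate of $T_{\mathcal C}$. Its orbit $j_1\cdots j_p$ becomes the orbit $\varphi(j_1)\cdots\varphi(j_p)$. Conversely, every finite set of orbits of $T_{\mathcal C}$ that omits the boundary orbit $\mathtt2$ is obtained in this way from some $F_n$.*

*Proof.* Let $J_k$ be the interval of the branch line spanned by the points whose word begins with exactly $k$ letters $\mathtt2$. The intervals $J_0,J_1,\dots$ lie in this order from left to right. The interval $J_0$ feeds strips $\mathtt0$ and $\mathtt1$, and strip $\mathtt2$ carries $J_k$ onto $J_{k-1}$.

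Keep the flow lines that run from $J_0\cup\dots\cup J_K$ to the same set. They form a subtemplate $S_K$, whose orbits are those with at most $K$ consecutive letters $\mathtt2$.

Recall that $T_{\mathcal C}=H\vee I$. In one turn of $S_K$, the interval $J_0$ passes through $H$. The resulting strip $y$ is spread over $J_0,\dots,J_K$, while $J_k$ arrives behind it on $J_{k-1}$. By (R2), this is the diagram $U_K$ with $x_k=J_k$. So Lemma 1 shows that $S_K$ is equivalent to the closure of $HW_K$. This is also the closure of $W_KH$, which is $F_{2K+2}$ by Lemma 2.

Strip $2k+e$ carries the paths that enter $J_k$, make $k$ passages through $\mathtt2$, and then use strip $e$ of $H$. Their word is $\varphi(2k+e)$. Deleting the paths with word $\mathtt2^K\mathtt1$ on both sides gives $F_{2K+1}$.

Finally, every orbit other than $\mathtt2$ contains a letter $\mathtt0$ or $\mathtt1$. Any finite set of such orbits thus lies in $S_K$ for large $K$. ∎

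As an illustration, the orbits $\mathtt{2110}$ and $\mathtt{2021}$ of attractor $\mathcal G$ are the funnel orbits $310$ and $23$. On the branch line of $F_4$, their points are ordered $031<103<23<32<310$. The six pairs of strands cross $1,1,2,2,3,3$ times. The linking number is therefore $-6$, which is the value reported in [6].

Three strips are needed in Theorem 1 if all crossings are to have one sign. Indeed, $F_3$ has orbits of twists $0$, $1$ and $2$. In a two-strip mixer built from the pieces of Section 3.1, an orbit of period at least two has $\tau\ge 2+N_{00}+N_{11}$. The twists $0$ and $1$ must then belong to the period-one orbits, and the twist $2$ cannot occur.

### 4.3 Banded chaos

By (2), the strips $m,\dots,m+n-1$ of $F_{m+n}$ form $F_n\theta^m$. Hence *every funnel with any number of extra negative half twists is a subtemplate of $T_{\mathcal C}$*.

For $n=2$ we obtain $H\theta^m$ and, after a half turn, $H^*\theta^m$. The templates of $\mathcal A$ (with $m=0$), of $\mathcal E_1$ and $\mathcal E_2$ (with $m=2$) and of $\mathcal B$ (with $m=5$) are special cases. We return to $\mathcal D$ and $\mathcal F$ in Section 5.

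Theorem 1 also applies to every subset of the orbits of a funnel. It therefore covers pruned funnel attractors, and any banded attractor whose orbits lie on a funnel template.

### 4.4 Other folded mixers

We now ask what else $T_{\mathcal C}$ contains. A mixer is *folded* if it is made by bending one ribbon without tearing it. Precisely, an isotopy of the plane normal to the flow takes the cross-section from a straight segment to an embedded arc. This arc consists of $n$ stacked parallel segments, with consecutive ones joined by half circles. The segments are the strips, and the stack is squeezed onto the branch line.

Let $t_j\in\mathbb Z$ be the number of half turns made by segment $j$, counted in the sense of $\theta$. Then $t_{j+1}=t_j\pm1$, the sign being the sense in which the half circle turns.

The space of smooth embedded arcs in the plane retracts by deformation onto the circle of initial directions. A folded mixer is therefore determined by $t_0$ and its stacking order. Consecutive strips of a folded mixer form a folded mixer. Both $T_{\mathcal C}$ and $F_n$ are folded.

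Let $\nu_P(t)$ be the number of orbits of $P$ with twist $t$. If $P\preceq Q$, then $\nu_P\le\nu_Q$.

**Lemma 3.** *The function $\nu=\nu_{T_{\mathcal C}}$ is finite. It vanishes for $t<0$, and $\nu(0)=2$, $\nu(1)=1$. Moreover, $\nu_{F_k}(t)=\nu(t)$ for $1\le t<k$.*

*Proof.* An orbit of period $p$ is a connected closed $p$-braid, so it has at least $p-1$ crossings. By (4), $\tau\ge2(p-1)$. This gives finiteness, and shows that only the orbits $\mathtt0,\mathtt1,\mathtt2$ have $\tau\le1$.

An orbit with twist $t\ge1$ is not $\mathtt2$, so by Theorem 1 it comes from a unique funnel word. A funnel orbit that uses strip $j$ has $\tau\ge j$. When $t<k$, the word therefore lies in $F_k$. ∎

**Theorem 2.** *Let $P$ be a folded mixer with at least one untwisted strip. The following are equivalent.*

1. *$P$ is a subtemplate of $T_{\mathcal C}$.*
2. *$P\preceq T_{\mathcal C}$.*
3. *$P$ or $P^*$ is $T_{\mathcal C}$ or one of the funnels $F_n$.*

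*Proof.* Theorem 1 shows that 3 implies 1, and 1 implies 2. Assume 2, and let $P$ have $n\ge2$ strips.

By Lemma 3, all $t_j$ are nonnegative, and at most one equals $1$. An interior untwisted strip would have two neighbours with $t_j=1$. So the untwisted strip is at an end. After a half turn if necessary, $t_0=0$ and $t_1=1$, and strip $1$ lies behind strip $0$. If $n=2$, then $P=F_2$.

Suppose that $t_2=0$. Then strip $2$ lies behind strip $1$. A further strip would have $t_3=\pm1$, which is excluded. So $P=T_{\mathcal C}$.

Suppose that $t_2=2$. Then strip $2$ lies either between strips $0$ and $1$, or in front of strip $0$. In the first case the three strips form $F_3$.

In the second case they form the left-right mirror image of $F_3$, with one full twist added. To see this, note that the mirror image has half twists $-2,-1,0$ and stacking order $2,0,1$. The period-one orbits of its two end strips have linking number $0$, and the full twist changes this to $-1$. Thus $P$ has an orbit of twist $0$ that links another orbit. In $T_{\mathcal C}$ the orbits of twist $0$ are $\mathtt0$ and $\mathtt2$, and they link nothing. The second case is excluded.

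Now let $3\le k<n$, and suppose that the first $k$ strips form $F_k$. Then $t_k$ is $k-2$ or $k$. If $t_k=k-2$, the period-one orbit of strip $k$ and Lemma 3 give
$$\nu_P(k-2)\ \ge\ \nu_{F_k}(k-2)+1\ =\ \nu(k-2)+1,$$
which is impossible. So $t_k=k$.

By (3), among the first $k$ strips only strip $k-1$ lies between strips $k-3$ and $k-2$. The half circle from $k-1$ to $k$ is on the same side as the one from $k-3$ to $k-2$, so it lies inside that one. It also turns in the same sense, so it moves towards strip $k-2$. Hence strip $k$ lies between strips $k-1$ and $k-2$, and the first $k+1$ strips form $F_{k+1}$. By induction, $P=F_n$. ∎

## 5 A braid axis for all the templates

The orbit $\mathtt1$ belongs to $T_{\mathcal C}$ and to every funnel $F_n$ with $n\ge2$. We now unroll both boundary strips, so that the other orbits are braided around it.

We use three published results. Each also holds after taking mirror images.

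- If a positive braid on $r$ strands contains a full twist, its closure has braid index $r$ [15, Corollary 2.4].
- If this closure is a nontrivial knot, it is prime [16].
- If this closure is a knot, its bridge index is also $r$ [17].

**Theorem 3.** *Let $L$ be a nonempty link of orbits of $T_{\mathcal C}$ containing none of $\mathtt0,\mathtt1,\mathtt2$, or of a funnel containing neither $0$ nor $1$. Let $r$ be the absolute value of its total linking number with the orbit $\mathtt1$. Then $L$ is the closure of a negative $r$-braid containing a full twist. In particular, its braid index is $r$. If $L$ is a nontrivial knot, it is prime and has bridge index $r$.*

For Lorenz links this recovers the trip number formula of [2, 15]. For the horseshoe, minimal braids are given in [8] and primality in [11].

*Proof.* By Theorem 1 we may work in $T_{\mathcal C}$. The orbit $\mathtt1$ divides the branch line into a left half and a right half. Cut the template open along this orbit.

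Let $A_0$ be the interval of left points whose next return is on the right. Let $B_0$ be the interval of right points whose next return is on the left. Let $A_k$ be the interval carried onto $A_{k-1}$ by strip $\mathtt0$, and $B_k$ the interval carried onto $B_{k-1}$ by strip $\mathtt2$. For large $d$, all points of $L$ lie in
$$A_d,\dots,A_1,\ A_0,\ B_0,\ B_1,\dots,B_d,$$
which are listed from left to right.

The interval $A_0$ consists of the right part of strip $\mathtt0$ and the left part of strip $\mathtt1$. Both parts cover the right half, so $A_0$ passes through $I\vee\theta=H$. Likewise $B_0$ passes through $H^*$.

The half twist of strip $\mathtt1$ brings its left part in front of its right part. Together with (R2), this shows that the strip from $A_0$ crosses once in front of the strip from $B_0$.

The strip from $A_0$ is then spread over $B_0,\dots,B_d$, and $B_k$ arrives behind it on $B_{k-1}$. This is $U_d$. On the left we have $U_d^*$. After Lemma 1 is applied on each side, two strips with one crossing remain. Their closure is a single strip with a curl. By (R3), we obtain the closure of
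$$H\,W_d\,H^*\,W_d^*\,\theta^2.\tag{6}$$

The link $L$ runs along this strip once for each of its points in $A_0$. All crossings in (6) are negative, and $\theta^2$ is a full twist of all the strands.

In the original diagram, a strand crosses the orbit $\mathtt1$ once if it changes halves, and otherwise does not cross it. There are equally many changes in each direction, so $L$ has $r$ points in $A_0$. The results quoted above give the remaining statements. ∎

The number $r$ can be read from the words. Consider each pair of cyclically consecutive letters $e,e'\in\{\mathtt0,\mathtt2\}$, separated by $m\ge0$ letters $\mathtt1$. Every letter $\mathtt1$ changes halves. So the pair contributes $m$ or $m+1$ to $2r$: the even one if $e=e'$, and the odd one otherwise.

### 5.1 Lorenz links

Strips $\mathtt0$ and $\mathtt2$ form the Lorenz template $I\vee I$, here with negative crossings. Some Lorenz links do not lie on $F_2$ [18, 8]. The next result settles the question for every number of strips.

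**Theorem 4.** *Every Lorenz link without boundary orbits lies on some funnel. For each $n$, however, some three-component Lorenz link does not lie on $F_n$, even if ribbons, orientations and mirror images are ignored.*

*Proof.* The first statement follows from Theorem 1.

By Theorem 3, an unknotted orbit $u$ of $T_{\mathcal C}$ of period at least two is a single strand in (6). Let it use strip $k_u$ of $W_d$ and strip $l_u$ of $W_d^*$, the latter numbered from the right.

Two such strands cross twice in $\theta^2$, and at most once in each of $H$ and $H^*$. In $W_d$ they cross $2\min(k_u,k_v)$ times or once more, and similarly in $W_d^*$. Hence
$$|\mathrm{lk}(u,v)|=1+\min(k_u,k_v)+\min(l_u,l_v)+\varepsilon,\qquad 0\le\varepsilon\le2.\tag{7}$$

Choose $K$ with $n\le2K+2$ and put $s=K+6$. The orbits
$$u=\mathtt0^s\mathtt2,\qquad v=\mathtt0^s\mathtt2^s,\qquad w=\mathtt0\,\mathtt2^s$$
have $r=1$, so they are unknotted. Their pairs $(k,l)$ are $(0,s-1)$, $(s-1,s-1)$ and $(s-1,0)$. By (7),
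$$|\mathrm{lk}(u,v)|\ge s,\qquad|\mathrm{lk}(v,w)|\ge s,\qquad|\mathrm{lk}(u,w)|\le3.$$

Suppose that this link lies on $F_n$. By Theorem 1, it is then formed by unknotted orbits $u',v',w'$ of $T_{\mathcal C}$ with at most $K$ consecutive letters $\mathtt2$. None of them has period one, because $\mathtt0$ and $\mathtt2$ link nothing, and $\mathtt1$ links an unknotted orbit at most once.

Their indices $k$ are at most $K$. So (7), applied to $(u',v')$ and $(v',w')$, gives $l_{u'},l_{w'}\ge s-K-3=3$. Applied to $(u',w')$, it then gives $|\mathrm{lk}(u',w')|\ge4$, a contradiction. ∎

### 5.2 Attractors $\mathcal D$ and $\mathcal F$

For $d=0$, the closure of (6) is the closure of $H^*H\theta^2$. This is the decomposition of $T_{\mathcal F}$ found in [6], and $T_{\mathcal D}$ consists of its first three strips. Both are thus subtemplates of $T_{\mathcal C}$ *cut open along the orbit* $\mathtt1$.

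The cut cannot be omitted. By their linking matrices in [6], both templates have period-one orbits of twists $2$ and $4$ with linking number $-2$.

Now use (4) and the bound $\tau\ge2(p-1)$ in $T_{\mathcal C}$. The only orbit of twist $2$ is $\mathtt{20}$, and the only orbits of twist $4$ are $\mathtt{220}$ and $\mathtt{200}$. The orbits $\mathtt{20}$ and $\mathtt{220}$ are the funnel orbits $2$ and $4$, whose linking number is $-1$. By the symmetry $T_{\mathcal C}^*=T_{\mathcal C}$, the same holds for $\mathtt{20}$ and $\mathtt{200}$. Hence neither $T_{\mathcal D}\preceq T_{\mathcal C}$ nor $T_{\mathcal F}\preceq T_{\mathcal C}$ holds.

The exception is a single boundary orbit, which runs twice along the orbit $\mathtt1$. The conclusion of [6] holds for all other orbits of these two templates.

## 6 Conclusion

The template $T_{\mathcal C}$ was introduced to describe one bifurcation diagram. Once a boundary orbit is removed, it is the union of all the funnel templates. An explicit substitution rewrites any funnel orbit in three letters and preserves all knots, links and ribbons. Among folded mixers with an untwisted strip, $T_{\mathcal C}$ contains only the funnels and itself.

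The same unrolling shows that the linking number with the orbit $\mathtt1$ gives the braid index. This number is routinely computed in the topological characterization of an attractor, and on these templates it is a knot invariant.

Two questions remain. We have not classified the folded subtemplates of $T_{\mathcal C}$ in which every strip is twisted. It also remains to prove that these templates carry all the periodic orbits of the Rössler attractors for which they were computed.
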